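\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Reflectionless limit points]{A short proof of Remling's theorem
on the absolutely continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Remling proved that the $\omega$ limit points of a half line potential are
reflectionless on the essential support of its absolutely continuous spectrum.
We derive this theorem, for uniformly locally bounded measures as potentials,
from one application of the Cauchy-Schwarz inequality. The Breimesser-Pearson
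Theorem, value distribution, and hyperbolic geometry are not used. The argument
also bounds the reflection coefficients of all limit points explicitly,
throughout the upper half plane.
\end{abstract}
\maketitle

\section{Introduction}
We consider half line Schr\"odinger operators
\[
H=-\frac{d^2}{dx^2}+\mu
\]
whose potential $\mu$ is a uniformly locally bounded signed measure. Write
$\Sigma_{ac}$ for the essential support of the absolutely continuous part of the
spectral measure, $\omega(\mu)$ for the set of weak $*$ limit points of the shifts
$S_x\mu$ as $x\to\infty$, and $\mathcal R(A)$ for the set of potentials that are
reflectionless on $A$. Precise definitions are in Sections 2 and 3. The aim of this
note is a simple proof of the main result of Remling's paper
\cite[Theorem 4.1]{Rem}.

\begin{Theorem}[Remling]
\label{T1}
If $\mu\in\mathcal V^C_+$, then $\omega(\mu)\subset\mathcal R(\Sigma_{ac})$.
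\end{Theorem}

The Oracle Theorem and the Denisov-Rakhmanov type theorem of \cite{Rem} are
consequences of this; we do not revisit those deductions.

We obtain Theorem \ref{T1} as the boundary case of an inequality in the upper half
plane $\C^+$. Let $m$ be the $m$ function of $H$, and put
\[
h(z)=\int_{\R}\sqrt{\im m(t)}\,P_z(t)\,dt,\qquad
P_z(t)=\frac1\pi\,\frac{\im z}{|t-z|^2}.
\]
For $p,q\in\C^+$, let
\[
R(p,q)=\frac{p+\overline q}{p+q}.
\]
If $p,q$ are the two $m$ functions of a whole line potential, this is the
reflection coefficient studied in \cite{Remrefl}.

\begin{Theorem}
\label{T2}
Let $\mu\in\mathcal V^C_+$ and $\nu\in\omega(\mu)$, and suppose that
$\nu(\{x\})=0$. Then, for all $z\in\C^+$,
\begin{equation}
\label{main}
\bigl|R\bigl(m_+(x,z;\nu),m_-(x,z;\nu)\bigr)\bigr|^2
\le 2\left(1-\frac{h(z)^2}{\im m(z)}\right).
\end{equation}
\end{Theorem}

By Fatou's theorem, the right-hand side has boundary value zero almost everywhere
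on $\Sigma_{ac}$, and this gives Theorem \ref{T1}.

The proof in \cite{Rem} follows the one for Jacobi matrices in \cite{Remac} and
rests on the theorem of Breimesser and Pearson \cite{BP1,BP2}. The later treatments
known to me take the same route; see, for example, \cite{BLY,BRZ,CF}. One cuts
$\Sigma_{ac}$ into pieces on which $m$ is almost constant, follows these constants
under the transfer matrices in the hyperbolic metric, and passes between real and
complex energies by means of uniform estimates on the value distribution of
Herglotz functions. None of these steps occurs below. We write down two Herglotz
functions whose imaginary parts on the real line have a constant multiple of
$\im m$ as their product, and we apply the Cauchy-Schwarz inequality. The limit
along the shifts is then taken at a single point $z\in\C^+$.

Several of the ingredients come from the theory of orthogonal polynomials. Playing a
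weight $|\varphi_n|^2$ against its reciprocal and then differentiating is familiar
from the proofs of Rakhmanov's theorem by M\'at\'e, Nevai, and Totik \cite{MNT},
Rakhmanov \cite{Rakh}, and Khrushchev \cite{Khr}; see Denisov \cite{Den} for the
continuous version of that theorem. Our first Herglotz function is a
Bernstein-Szeg\H{o} type approximation, as in Carmona's formula \cite{Car}. The
identity \eqref{G2} for the second one is an analog of Khrushchev's formula
\cite{Khr}; compare also \cite{Bes}. Finally, for measures in the Szeg\H{o} class,
Bessonov and Denisov \cite{BD} control the Schur iterates by a quantity similar to
$h^2/\im m$, with a logarithm in place of the square root, and they also adapt the
Bernstein-Szeg\H{o} approximation to a given point. What seems to be new is that
these devices yield \eqref{main}, and with it the whole of Theorem \ref{T1}.

Sections 2 and 3 fix the setting and prove a routine convergence lemma. The actual
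argument is in Section 4. Only basic Weyl theory and the classical facts on boundary
values stated in Section 3 are taken for granted.

\section{Spaces of potentials}
As in \cite{Rem}, $\mathcal V^C$ consists of the real Borel measures $\mu$ on $\R$
with $|\mu|(I)\le C\max\{|I|,1\}$ for every interval $I$, and $\mathcal V^C_+$
consists of those that also satisfy $|\mu|((-\infty,0])=0$. Convergence
$\mu_n\to\nu$ means that $\int\varphi\,d\mu_n\to\int\varphi\,d\nu$ for all
$\varphi\in C_c(\R)$. The shifts are given by $(S_x\mu)(B)=\mu(B+x)$, and
\[
\omega(\mu)=\{\nu\in\mathcal V^C: S_{x_n}\mu\to\nu
\textrm{ for some sequence }x_n\to\infty\}.
\]

When measures are restricted to a half line, mass must not accumulate at the
endpoint. We therefore call $x\in\R$ \textit{regular} for a convergent sequence
$\mu_n\to\nu$ if $x$ is not an atom of $\nu$ or of any $\mu_n$, and
\begin{equation}
\label{reg}
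\lim_{\delta\to0+}\limsup_{n\to\infty}|\mu_n|([x-\delta,x+\delta])=0.
\end{equation}
\textit{After passing to a subsequence, all but countably many points are regular.}
Indeed, by the Banach-Alaoglu Theorem we can arrange that $|\mu_n|$ converges to a
positive measure, and then \eqref{reg} holds off the atoms of that measure.

\section{Schr\"odinger equations and $m$ functions}
Let $\mu\in\mathcal V^C$. A \textit{solution} is a continuous function $y$ that
satisfies
\begin{equation}
\label{se}
-y''+y\mu=zy
\end{equation}
in the sense of distributions. Its derivative is locally of bounded variation and
is continuous off the atoms of $\mu$. If $0$ is not an atom, then \eqref{se} on
$x>0$ is equivalent to
\begin{equation}
\label{volt}
y(x)=y(0)+xy'(0)+\int_{(0,x)}(x-s)y(s)\,\bigl(d\mu(s)-z\,ds\bigr).
\end{equation}

We recall the basic theory; see \cite{BAR,ET}. Initial value problems are uniquely
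solvable. For fixed real initial values, $y(x,z)$ and $y'(x,z)$ are entire in $z$
and real for real $z$. The Wronskian of two solutions is constant. The function
$[y]=\im(\overline y\,y')$ has no jumps and obeys Green's identity
\begin{equation}
\label{green}
[y](0)=[y](x)+\im z\int_0^x|y(s)|^2\,ds .
\end{equation}
For $z\in\C^+$, there are non-trivial solutions $f_\pm$ that are square integrable
near $\pm\infty$. They have no zeros and are unique up to a factor.\footnote{For
completeness, here is the reason for uniqueness. On an interval of length one,
\eqref{se} gives $\|y'\|_\infty\le K\|y\|_\infty$ with $K=2+C+|z|$, and hence
$\|y\|_\infty^2\le 8K\|y\|_2^2$. So square integrable solutions tend to zero
together with their derivatives, and any two of them have Wronskian zero.}
If $\mu(\{x\})=0$, then
\[
m_\pm(x,z;\mu)=\pm\frac{f_\pm'(x,z)}{f_\pm(x,z)}
\]
are Herglotz functions of $z$, that is, holomorphic maps $\C^+\to\C^+$.

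We need two classical facts on boundary values \cite[Chapter I]{Gar}. First, a
Herglotz function $F$ has finite limits $F(t)=\lim_{\epsilon\to0+}F(t+i\epsilon)$
almost everywhere, and $\pi^{-1}\im F(t)$ is the density of the absolutely
continuous part of its representing measure. In particular,
\begin{equation}
\label{poisson}
\int_\R\im F(t)\,P_z(t)\,dt\le\im F(z)\qquad(z\in\C^+).
\end{equation}
Second, if $g(t)/(1+t^2)$ is integrable, then $\int gP_{t+i\epsilon}\to g(t)$ as
$\epsilon\to0+$, for almost every $t$ (Fatou's theorem). By \eqref{poisson}, this
applies to $g=\sqrt{\im F}$.

For $\mu\in\mathcal V^C_+$, the spectral measure of the Dirichlet problem on
$(0,\infty)$ is the representing measure of $m(z)=m_+(0,z;\mu)$. Thus, up to a null
set,
\[
\Sigma_{ac}=\{t\in\R: 0<\im m(t)<\infty\}.
\]
Other boundary conditions give the same set, since they change $m$ by a real
M\"obius transformation.

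\begin{Definition}
A potential $\nu\in\bigcup_{C>0}\mathcal V^C$ is \textit{reflectionless} on the
Borel set $A$, in symbols $\nu\in\mathcal R(A)$, if there is an $x$ with
$\nu(\{x\})=0$ such that $m_+(x,t;\nu)=-\overline{m_-(x,t;\nu)}$ for almost every
$t\in A$.
\end{Definition}

All limits along the shifts will be handled by the following version of a standard
fact.

\begin{Lemma}
\label{L}
Suppose that $\mu_n\to\nu$ in $\mathcal V^C$ and that $0$ is regular. Fix
$z\in\C^+$, let $y_n$ be a non-trivial solution for the potential $\mu_n$, and let
$0<L_n\to\infty$.\\
{\rm (a)} If $[y_n](L_n)\ge0$ for all $n$, then $y_n'(0)/y_n(0)\to m_+(0,z;\nu)$.\\
{\rm (b)} If $[y_n](-L_n)\le0$ for all $n$, then $-y_n'(0)/y_n(0)\to m_-(0,z;\nu)$.
\end{Lemma}

\begin{proof}
By reflection, it suffices to prove (a). Normalize so that
$|y_n(0)|^2+|y_n'(0)|^2=1$. Then \eqref{green} shows that $y_n(0)\ne0$ and
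\begin{equation}
\label{L2}
\im z\int_0^{L_n}|y_n(s)|^2\,ds\le1 .
\end{equation}
By \eqref{volt} and Gronwall's inequality, the $y_n$ are uniformly bounded on each
interval $[0,N]$, and by \eqref{se}, so are the $y_n'$. Hence every subsequence has
a further subsequence along which $y_n\to y$ locally uniformly on $[0,\infty)$ and
$y_n'(0)\to c$, where $|y(0)|^2+|c|^2=1$.

We can pass to the limit in \eqref{volt}. Indeed, replacing $y_n$ by $y$ under the
integral causes an error $o(1)$. The compactly supported function
$s\mapsto\chi_{(0,x)}(s)(x-s)y(s)$ is continuous except at $s=0$, and by \eqref{reg}
it can be made continuous there at an arbitrarily small cost as $n\to\infty$.

So $y$ is a non-trivial solution for $\nu$ with $y'(0)=c$. By \eqref{L2}, it lies in
$L_2(0,\infty)$, and thus $c/y(0)=m_+(0,z;\nu)$. This limit does not depend on the
subsequence.
\end{proof}

Condition \eqref{reg} cannot be omitted: the measures
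$\mu_n=\delta_{1/n}-\delta_{-1/n}$ tend to zero, while
$m_+(0,z;\mu_n)\to m_+(0,z;0)-1$.

\section{The main inequality and the proofs of the theorems}
Fix $\mu\in\mathcal V^C_+$. Let $u,v$ be the solutions with $u(0)=v'(0)=0$ and
$u'(0)=v(0)=1$. For $z\in\C^+$, the solution $f=v+mu$ is square integrable near
$+\infty$. Given $x>0$ with $\mu(\{x\})=0$, put
\[
p(x,z)=\frac{f'(x,z)}{f(x,z)},\qquad q(x,z)=-\frac{u'(x,z)}{u(x,z)} .
\]
Both are Herglotz functions, because $p=m_+(x,\cdot\,;\mu)$ and because
$[u](x)<0$ by \eqref{green}. Here is the version of \eqref{main} for finite $x$.

\begin{Proposition}
\label{P}
Let $x>0$, $\mu(\{x\})=0$, and $z_0\in\C^+$. Then there is a solution $y$ of
\eqref{se} at $z=z_0$ with $y(0)=1$, $[y](x)>0$, and
\begin{equation}
\label{finite}
h(z_0)^2\le\Bigl(1-\tfrac12\bigl|R\bigl(p(x,z_0),q(x,z_0)\bigr)\bigr|^2\Bigr)
\im y'(0).
\end{equation}
\end{Proposition}

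\begin{proof}
Let $\zeta=a+ib\in\C^+$ be a constant, to be chosen in Step 3. With $u,v,f$ and
their derivatives evaluated at $x$, define the following functions of $z$:
\[
E=u'-\zeta u,\qquad F=-\frac{v'-\zeta v}{E},\qquad
G=b^2uf+(u'-au)(f'-af).
\]
The entire function $E$ has no zeros in $\C^+$, where it equals $-u(q+\zeta)$. It
has none on $\R$ either, since $u,u'$ are real there and do not both vanish.

\textit{Step 1: The function $F$.}
Since $vu'-v'u=1$, the solution $y=v+Fu$ satisfies
\[
y(0)=1,\quad y'(0)=F,\qquad y(x)=1/E,\quad y'(x)=\zeta/E .
\]
So $[y](x)=b/|E|^2>0$. Now \eqref{green} shows that $F$ is a Herglotz function and
that
\begin{equation}
\label{Fb}
\im F(t)=\frac{b}{|E(t)|^2}\qquad(t\in\R).
\end{equation}

\textit{Step 2: The function $G$.}
Insert $f=v+mu$ into the definition of $G$. On the real line, the terms without $m$
are real, and the coefficient of $m$ is $b^2u^2+(u'-au)^2=|E|^2$. Thus
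\begin{equation}
\label{Gb}
\im G(t)=|E(t)|^2\,\im m(t)\qquad\textrm{for almost every }t\in\R.
\end{equation}
On $\C^+$, the identity $fu'-f'u=1$ says that $uf=-1/(p+q)$, so
\begin{equation}
\label{G2}
G=\frac{(p-a)(q+a)-b^2}{p+q}=ib+\frac{(p-\zeta)(q+\overline\zeta)}{p+q}.
\end{equation}
The middle expression is the sum of the Herglotz functions
$\bigl(\frac1{p-a}+\frac1{q+a}\bigr)^{-1}$ and $-b^2/(p+q)$. Hence $G$ is a Herglotz
function, too.

\textit{Step 3: Cauchy-Schwarz.}
By \eqref{Fb} and \eqref{Gb}, we have $\im F(t)\,\im G(t)=b\,\im m(t)$ almost
everywhere. The Cauchy-Schwarz inequality and \eqref{poisson} give
\begin{equation}
\label{CS}
b\,h(z_0)^2=\left(\int_\R\sqrt{\im F\,\im G}\;P_{z_0}\,dt\right)^2
\le\im F(z_0)\,\im G(z_0).
\end{equation}
This holds for every $\zeta\in\C^+$. From now on, let $p,q$ denote the values at
$z_0$, and take $\zeta=(p-\overline q)/2$, the midpoint of $p$ and $-\overline q$.
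Then $\im(p+q)=2b$, and $p-\zeta=(p+\overline q)/2$ is the complex conjugate of
$q+\overline\zeta$. So \eqref{G2} yields
\[
\im G(z_0)=b+\frac{|p+\overline q|^2}{4}\,\im\frac1{p+q}
=b\Bigl(1-\tfrac12|R(p,q)|^2\Bigr).
\]
Since $F(z_0)=y'(0)$, dividing \eqref{CS} by $b$ gives \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $z\in\C^+$. By Section 2, there are $x_n\to\infty$ such that
$S_{x_n}\mu\to\nu$ and all but countably many points are regular for this sequence.
Since $m_\pm(\cdot,z;\nu)$ are continuous off the atoms of $\nu$, it suffices to
prove \eqref{main} for regular $x$. After replacing $x_n$ by $x_n+x$ and $\nu$ by
$S_x\nu$, we may assume that $x=0$. Then $\mu(\{x_n\})=0$, and we may also assume
that $x_n>0$.

Proposition \ref{P} provides solutions $y_n$ for the potential $\mu$ with
$y_n(0)=1$, $[y_n](x_n)>0$, and
\begin{equation}
\label{n}
h(z)^2\le\Bigl(1-\tfrac12\bigl|R\bigl(p(x_n,z),q(x_n,z)\bigr)\bigr|^2\Bigr)
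\im y_n'(0).
\end{equation}
We now use Lemma \ref{L} with $L_n=x_n$. Part (a), for the constant sequence
$\mu_n=\mu$, shows that $y_n'(0)\to m(z)$. For $\mu_n=S_{x_n}\mu$, part (a) applies
to $f(x_n+\cdot)$ because $[f]\ge0$ everywhere, and part (b) applies to
$u(x_n+\cdot)$ because $[u](0)=0$. Therefore
\[
p(x_n,z)\to m_+(0,z;\nu),\qquad q(x_n,z)\to m_-(0,z;\nu).
\]
As $R$ is continuous on $\C^+\times\C^+$, letting $n\to\infty$ in \eqref{n} gives
\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\nu\in\omega(\mu)$, take any $x$ with $\nu(\{x\})=0$, and abbreviate
$m_\pm(z)=m_\pm(x,z;\nu)$. By Theorem \ref{T2},
\[
\bigl|m_+(z)+\overline{m_-(z)}\bigr|^2
\le2\,|m_+(z)+m_-(z)|^2\left(1-\frac{h(z)^2}{\im m(z)}\right).
\]
Put $z=t+i\epsilon$ and let $\epsilon\to0+$. For almost every $t\in\Sigma_{ac}$, the
functions $m_\pm$ have finite limits, while $\im m(z)$ and, by Fatou's theorem,
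$h(z)^2$ both tend to $\im m(t)\in(0,\infty)$. For these $t$, the right-hand side
tends to zero, so $m_+(t)=-\overline{m_-(t)}$.
\end{proof}

\end{document}
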